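\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6.3in,9in}]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\CM}{\mathbb{C}}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\GC}{\mathcal{G}}
\newcommand{\KC}{\mathcal{K}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\Mat}{\mathsf{M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\eu}{eu}

\title{Soergel bimodules in type $A$ which are almost quadratically far from perverse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In positive characteristic an indecomposable Soergel bimodule for the symmetric group $S_n$ can have non-zero endomorphisms of negative degree. This degree is never below $-n(n-1)$, and in the known examples it grows at most linearly with $n$. We prove that, in every positive characteristic, degrees of order $-n^2/\log n$ occur. Thus the largest perverse amplitude of a parity sheaf on the flag variety of $\GL_n$ is $n^{2-o(1)}$. It follows that there are Schubert varieties all of whose resolutions have almost quadratic defect of semi-smallness.
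\end{abstract}

\maketitle

\section{Introduction}

The $p$-Kazhdan-Lusztig polynomials record the stalks of the indecomposable parity sheaves $\EC_w$ on a flag variety, with coefficients of characteristic $p$ \cite{JMW,RW}. Unlike ordinary Kazhdan-Lusztig polynomials they are not pinned down by a degree bound, and one would like to know how much of that bound survives. This is measured by the \emph{amplitude} $a(w)$, the largest degree in which $\EC_w$ has perverse cohomology. Equivalently, $-2a(w)$ is the lowest degree of a non-zero endomorphism of the indecomposable Soergel bimodule $B_w$. In particular $\EC_w$ is perverse if and only if $a(w)=0$. We put
\[
A_p(n):=\max_{w\in S_n}a(w).
\]

Libedinsky and Williamson \cite{LW} found the first non-perverse parity sheaf in type $A$. With the help of a computer they proved that $A_2(15)\ge1$. McNamara \cite{McN} then treated all primes. He proved that $A_p(q(l+2))\ge l-2$ whenever $q$ is a power of $p$ and $q\ge l\ge3$, which is an amplitude of order $\sqrt n$. Recently Baine and Tubbenhauer \cite{BT} showed that, for fixed $p$ and growing $n$, almost every $\EC_w$ is non-perverse. Amplitudes add under products, so placing many copies of one example in a Levi subgroup gives a lower bound for $A_p(n)$ which is linear in $n$. We know of no earlier superlinear bound. On the other side there is the obvious upper bound $\binom n2$, the dimension of the flag variety.

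In this note we show that the obvious upper bound is correct up to a logarithmic factor.

\begin{thm}\label{main}
For every prime $p$ and every $n\ge10^7p$ we have
\[
10^{-9}\,\frac{n^2}{p\log_pn}\ \le\ A_p(n)\ \le\ \binom n2 .
\]
In particular, for every prime $p$,
\[
\lim_{n\to\infty}\frac{\log A_p(n)}{\log n}=2 .
\]
\end{thm}

The bound is uniform in $p$. It gives $A_p(n)=n^{2-o(1)}$ as long as $p=n^{o(1)}$, and it is superlinear as long as $p=o(n)$. We have not optimised the constants, and we do not know whether the logarithm can be removed. The proof needs no computer, but it does not identify a permutation attaining the bound.

As in \cite{McN}, which builds on examples of Kashiwara--Saito and Polo, we work on a space of matrices inside a flag variety and push forward the constant sheaf from a vector bundle. Direct summands are then controlled by Euler classes, as in \cite[\S3]{JMW}. Our main point is to make these classes vanish modulo $p$ not only over the origin, but over all matrices of small rank. This rests on a congruence for the number of integer matrices with given row and column sums (Lemma \ref{tables}), which is the only source of the logarithm. Over matrices of large rank we do not compute the summands at all. We bound their perverse degrees by $A_p(n)$ itself.

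The theorem has a consequence in which no prime appears. The \emph{defect of semi-smallness} of a resolution $\widetilde X\to X$ is $\dim(\widetilde X\times_X\widetilde X)-\dim X$.

\begin{cor}\label{defect}
For every $n\ge2\cdot10^7$ there is a Schubert variety in $\GL_n/B$ such that each of its resolutions has defect of semi-smallness at least $10^{-10}n^2/\log_2n$.
\end{cor}

\section{Parity sheaves and Schur classes}

\subsection{Amplitude}\label{amp}
Varieties are complex. Sheaves and cohomology have coefficients in a field $\Bbbk$ of characteristic $p>0$, and all functors are derived. The bounded constructible derived category of a variety is Krull-Schmidt. The symbols $D^{\le a}$ and $D^{[a,b]}$ refer to its perverse $t$-structure. Thus $\KC\in D^{\le a}$ if and only if, for all $j$, the $j$-th cohomology sheaf of $\KC$ has support of dimension at most $a-j$.

Let $f:S\to S'$ be a morphism of varieties, and let $\KC$ be a complex on $S$ whose cohomology sheaves vanish above degree $d$. Then
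\begin{equation}\label{small}
f_!\KC\in D^{\le d+\dim(S\times_{S'}S)} .
\end{equation}
Indeed, a stalk of $f_!\KC$ can be non-zero in degree $j$ only where the fibre has dimension at least $(j-d)/2$, and this locus has dimension at most $\dim(S\times_{S'}S)-(j-d)$.

For $w\in S_n$ let $\EC_w$ be the indecomposable self-dual parity sheaf on $\GL_n/B$ whose support is the Schubert variety of $w$. The $p$-Kazhdan-Lusztig polynomials are
\[
{}^p\beta_{y,w}=\sum_i\dim H^{-\ell(y)-i}(\EC_w)_y\cdot v^i .
\]
We define $a(w)$ as the least $a$ with $\EC_w\in D^{[-a,a]}$. By self-duality, $-a(w)$ is the smallest exponent of $v$ occurring in any ${}^p\beta_{y,w}$. These polynomials also give the character of $B_w$ \cite[Part 3]{RW}. By Soergel's hom formula \cite{EW}, $\End^\bullet(B_w)$ is graded free over the polynomial ring, of graded rank $\sum_y({}^p\beta_{y,w})^2$. So its lowest degree is $-2a(w)$, as stated in the introduction.

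The sheaf $\EC_w$ is a summand of the direct image of $\Bbbk[\ell(w)]$ from a Bott-Samelson resolution. Hence \eqref{small} gives $a(w)\le\ell(w)$, which is the upper bound in Theorem \ref{main}. Moreover $A_p(n)\le A_p(n+1)$, because $\GL_n/B$ is a Schubert variety for $\GL_{n+1}$.

\subsection{Bott-Samelson varieties}
Let $E$ be a partial flag in $\CM^n$, with stabiliser $P_E\subset\GL_n$. By a \emph{Bott-Samelson variety starting at $E$} we mean the variety $\mathcal B$ of all sequences of partial flags $E=E_0,E_1,\dots,E_m$ of prescribed types, in which each flag is obtained from the previous one either by forgetting or by inserting subspaces. It is smooth, connected and projective, and $E_m$ defines a map $f:\mathcal B\to\GL_n/P$ to a partial flag variety. Every Schubert variety in a Grassmannian has a resolution of this form, starting at a full flag.

We use the following standard facts. Direct and inverse images along projections of partial flag varieties preserve equivariant parity complexes, so $f_*\Bbbk$ is a direct sum of shifts of indecomposable $P_E$-equivariant parity sheaves \cite[\S4.1]{JMW}. These are self-dual, and they stay indecomposable when one forgets the equivariance \cite[\S2]{MR}. Their inverse images on $\GL_n/B$, shifted by $\dim P/B$, are of the form $\EC_w$ (see \cite[\S3]{WB} and \cite[\S2.3]{LW}).

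Call an equivariant complex \emph{$n$-bounded} if its underlying complex is self-dual and lies in $D^{[-A_p(n),A_p(n)]}$. The facts above show that, in the $P_E$-equivariant derived category,
\begin{equation}\label{BS}
f_*\Bbbk\text{ is a direct sum of shifts of $n$-bounded complexes.}
\end{equation}

\subsection{Matrices with rank conditions}\label{matrices}
Fix vector spaces $V=V_0\oplus\dots\oplus V_l$ and $Z=Z_1\oplus Z_2$, and integers $0\le k_i\le\dim V_i$. Put
\[
X:=\prod_{i=0}^l\Gr(k_i,V_i),\qquad Q:=\bigoplus_{i=0}^lV_i/K_i,
\]
where $K_i\subset V_i$ is the tautological subbundle of rank $k_i$.

For $j=1,2$ fix a full flag of $Z_j$ and a Bott-Samelson variety $\Sigma_j\to\Gr(t,Z_j)$ starting at it. Let $C_j\subset Z_j$ be the resulting subbundle of rank $t$. Let $\Sigma\to\Sigma_1\times\Sigma_2$ be the Grassmann bundle of $t$-planes $U\subset C_1\oplus C_2$.

Let $Y$ be the total space of the vector bundle $\Hom(Q,U)$ on $X\times\Sigma$. It has a proper map
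\[
\pi:Y\to\Mat:=\Hom(V,Z),
\]
which is equivariant for $L:=\prod_i\GL(V_i)$. We call $\pi_*\Bbbk[\dim Y]$ the complex \emph{attached} to these data.

\begin{lem}\label{slice}
Let $n=\dim V+\dim Z$. In the $L$-equivariant derived category of $\Mat$, the complex $\pi_*\Bbbk$ is a direct sum of shifts of $n$-bounded complexes.
\end{lem}

\begin{proof}
Identify $\CM^n$ with $V\oplus Z$. Write $V_{\le i}=\bigoplus_{j\le i}V_j$ and $V_{\ge i}=\bigoplus_{j\ge i}V_j$. Let $E$ be the flag formed by the $V_{\le i}$ and by the spaces $V\oplus Z_1\oplus Z_2'$, where $Z_2'$ runs over the fixed flag of $Z_2$, including $0$. Then $L\subset P_E$. Let $\mathcal B$ be the variety of the following successive choices.
\begin{enumerate}
\item A point of $\Sigma_2$, viewed as a sequence of flags in $\CM^n/(V\oplus Z_1)=Z_2$. Put $N_2=V\oplus Z_1\oplus C_2$.
\item A space $\widehat U$ of dimension $\dim V+t$ with $V\subset\widehat U\subset N_2$, and then a space $N_1\supset\widehat U$ of dimension $\dim V+t+\dim Z_2$.
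\item Spaces $M_0\subset\dots\subset M_l$ with $M_i\subset V_{\le i}$ and $\dim M_i=k_0+\dots+k_i$, and then spaces $M_l=M^0\supset\dots\supset M^l$ with $\dim M^i=k_i+\dots+k_l$.
\item Spaces $\widehat U\supset F^0\supset\dots\supset F^l$ with $F^i\supset M^i$ and $\dim F^i=\dim V_{\ge i}$, and then a space $F'$ of dimension $\dim V+\dim Z_2$ with $F^0\subset F'\subset N_1$.
\item A sequence of flags in $\CM^n/F'$ as in the definition of $\Sigma_1$, but in reverse order. It starts at the $t$-plane $N_1/F'$ and ends at a variable full flag.
\end{enumerate}
In (2)--(4) each new space is chosen freely between two members of the current flag, after those lying between them have been forgotten. So $\mathcal B$ is a Bott-Samelson variety starting at $E$. Let $f:\mathcal B\to\GL_n/P$ record $F^l\subset\dots\subset F^0\subset F'$ and the full flag in $\CM^n/F'$.

Define an $L$-equivariant embedding $\iota:\Mat\to\GL_n/P$ as follows. For $\phi\in\Mat$ let $F^i$ be the graph of $\phi|_{V_{\ge i}}$, let $F'=F^0\oplus Z_2$, and take in $\CM^n/F'\cong Z_1$ the fixed flag of $Z_1$.

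Consider a point of $\mathcal B$ above $\iota(\phi)$. We have $M^i\subset V\cap F^i=V_{\ge i}\cap\ker\phi$. Hence $K_i:=M_i\cap M^i$ lies in $V_i\cap\ker\phi$, and it has dimension at least $k_i$. The sum of the $K_i$ is direct and lies in $M_l$. Therefore $\dim K_i=k_i$, and the $K_i$ determine all $M_i$ and $M^i$. The choice (5) is a point of $\Sigma_1$. Since $N_1$ contains $V$ and $Z_2$, it equals $V\oplus C_1\oplus Z_2$. Thus $V\subset\widehat U\subset N_1\cap N_2$ says that $\widehat U=V\oplus U$ with $U\subset C_1\oplus C_2$. Finally $F^0\subset\widehat U$ says that $\phi(V)\subset U$. We have obtained a point of $\pi^{-1}(\phi)$. Conversely, these formulas define an equivariant morphism $Y\to\mathcal B\times_{\GL_n/P}\Mat$. It is proper and bijective, hence a homeomorphism. By base change, $\pi_*\Bbbk\cong\iota^*f_*\Bbbk$.

The open subset $\{F^0\cap Z=0\}$ of $\GL_n/P$ is the product of $\Mat$, a partial flag variety of $V$ and a partial flag variety of $Z$. In this description $\iota(\Mat)=\Mat\times\{o\}$ for a point $o$ of the product of the two flag varieties. The group $P':=P_E\cap(\GL(V)\times\GL(Z))$ acts diagonally. The orbit of $o$ is open: it consists of the pairs of a flag in $V$ opposite to $V_{\le\bullet}$ and a flag in $Z$ whose first member is complementary to $Z_1$. So the action map $P'\times\Mat\to\GL_n/P$ is smooth. It pulls a $P_E$-equivariant complex $\KC$ back to $\Bbbk\boxtimes\iota^*\KC$. Consequently $\KC\mapsto\iota^*\KC[\dim\Mat-\dim\GL_n/P]$ preserves self-duality and bounds on perverse degrees. The lemma now follows from \eqref{BS}.
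\end{proof}

\subsection{Schur classes}
We use the notation of \cite[Ch.~I]{Mac} for the complete symmetric functions $h_i$, their products $h_\alpha$, and the skew Schur functions $s_{\lambda/\mu}$. The \emph{content} of the box in row $i$ and column $j$ is $j-i$. The rectangle $(b^a)$ has $a$ rows and $b$ columns. The complement of $\lambda\subset(b^a)$ is given by $\lambda^c_i=b-\lambda_{a+1-i}$.

If vector bundles $E$ and $F$ have Chern roots $x_i$ and $y_j$, symmetric functions are evaluated on $E-F$ by the rule
\[
\sum_mh_m(E-F)z^m=\prod_j(1-y_jz)\Big/\prod_i(1-x_iz).
\]
Trivial summands have no effect. The following facts are classical; see \cite[Ch.~I]{Mac} and \cite[Ch.~14]{Fu}.
\begin{enumerate}
\item[(S1)] If $E$ and $F$ have ranks $a$ and $b$, the Euler class $\eu(\Hom(E,F))$ equals $\pm s_{(b^a)}(E-F)$.
\item[(S2)] We have $s_\lambda(E+F)=\sum_{\mu\subset\lambda}s_\mu(E)s_{\lambda/\mu}(F)$. If $\lambda$ is a rectangle then $s_{\lambda/\mu}=s_{\mu^c}$.
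\item[(S3)] If $\lambda/\mu$ has a column longer than the rank of the bundle $E$, then $s_{\lambda/\mu}(E)=0$.
\item[(S4)] Let $R$ be the quotient bundle on $\Gr(b,\CM^{a+b})$. For each $\kappa\subset(b^a)$ there is a Schubert variety $\Omega_\kappa$ of dimension $|\kappa|$ with $\int_{\Omega_\kappa}s_\kappa(R)=1$, on which $s_\lambda(R)$ vanishes unless $\lambda\subset\kappa$. For $\kappa=(b^a)$ it is the whole Grassmannian.
\end{enumerate}

\subsection{A congruence}
For finite sequences $\alpha,\mu$ of non-negative integers, let $N(\alpha,\mu)$ be the coefficient of $x^\mu$ in $h_\alpha(x)$. It is the number of matrices of non-negative integers with row sums $\alpha$ and column sums $\mu$. In particular $N(\alpha,\mu)=N(\mu,\alpha)$, and this number is zero unless $|\alpha|=|\mu|$.

Collecting equal parts in groups of $p$ is a familiar way to obtain congruences; see for instance \cite{PS} for characters of $S_n$. Here we apply it to both rows and columns in turn.

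\begin{lem}\label{tables}
Let $a,b>0$ be real numbers and let $m\ge0$ be an integer with $ab\le p^m$. Suppose that all parts of $\alpha$ are less than $a$, that all parts of $\mu$ are less than $b$, and that $p\nmid N(\alpha,\mu)$. Then
\[
|\alpha|\le(p-1)\,ab\,m .
\]
\end{lem}

\begin{proof}
We use induction on $m$. By symmetry we may assume that $a\le b$. If $m=0$ then $a\le1$, so $|\alpha|=0$.

Let $m>0$. Write $h_\alpha=h_{\alpha'}h_{\alpha''}^p$, where each positive integer occurs at most $p-1$ times in $\alpha'$. Then $|\alpha'|\le(p-1)a^2\le(p-1)ab$. Modulo $p$ we have $h_{\alpha''}(x)^p=h_{\alpha''}(x_1^p,x_2^p,\dots)$. So there is a sequence $\mu''$ such that $p\nmid N(\alpha'',\mu'')$ and $x^{p\mu''}$ divides $x^\mu$. Its parts are less than $b/p$. By induction $|\alpha''|\le(p-1)a(b/p)(m-1)$. Hence $|\alpha|=|\alpha'|+p|\alpha''|\le(p-1)abm$.
\end{proof}

\section{Existence of parity sheaves of large amplitude}

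\subsection{Strategy of the proof}
Fix positive integers $k$ and $g$ with
\begin{equation}\label{g}
g\ge384\,p\,\lceil\log_p(192k^2)\rceil .
\end{equation}
Put $A:=A_p(300gk)$. We will show that $A\ge gk^2$. Theorem \ref{main} then follows by choosing $g$ and $k$ suitably.

We will construct a complex $\FC$ on $\Mat=\Hom(V,Z)$, attached to data as in \S\ref{matrices} with $\dim V+\dim Z=300gk$, and a direct summand $\FC_0$ of $\FC$. Write $\Mat_\rho$ and $\Mat_{\ge\rho}$ for the sets of maps of rank exactly $\rho$ and at least $\rho$. The two complexes will have the following properties:
\begin{gather}
\label{stalk}\text{the stalk of $\FC_0$ at $0$ is non-zero in degree $3gk^2$;}\\
\label{far}\text{the restriction of $\FC_0$ to $\Mat_{\ge2k}$ lies in $D^{\le A}$;}\\
\label{near}\text{every non-zero summand of $\FC$ has non-zero restriction to $\Mat_{\ge2k}$.}
\end{gather}
These are statements about non-equivariant complexes.

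\begin{lem}\label{strategy}
Properties \eqref{stalk}, \eqref{far} and \eqref{near} imply that $A\ge gk^2$.
\end{lem}

\begin{proof}
By \eqref{stalk}, some indecomposable summand $\SC$ of $\FC_0$ has a non-zero stalk in degree $3gk^2$. By Lemma \ref{slice} and the Krull-Schmidt property, $\SC\in D^{[j-A,j+A]}$ for some $j$. The stalk forces $3gk^2\le j+A$. The restriction of $\SC$ to the open set $\Mat_{\ge2k}$ is non-zero by \eqref{near}, and lies in $D^{\le A}$ by \eqref{far}. Hence $j-A\le A$. Together these give $3gk^2\le3A$.
\end{proof}

\subsection{The complexes $\FC$ and $\FC_0$}
Put
\[
l=12g,\qquad u=3gk,\qquad t=93gk,\qquad r=t+u=96gk,\qquad e=9gk^2 .
\]
Define partitions $\kappa\subset\nu\subset(t^u)$ as follows. The parts of $\kappa$ are the numbers $93kj$ for $j=g-1,\dots,1,0$, each repeated $3k$ times, and $\nu_i=\kappa_i+3k$ for $1\le i\le u$. The skew shape $\nu/\kappa$ consists of $g$ squares of side $3k$, no two of which share a row or a column. The contents of their main diagonals form an arithmetic progression with difference $96k$. We have $|\nu/\kappa|=e$. Let $\gamma$ be the complement of $\nu$ in $(t^u)$.

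We now specify the data of \S\ref{matrices}. Let $\dim Z_1=\dim Z_2=r$. Let $\Sigma_1$ and $\Sigma_2$ be Bott-Samelson resolutions of $\Omega_\kappa\subset\Gr(t,Z_1)$ and $\Omega_\gamma\subset\Gr(t,Z_2)$. Then
\begin{equation}\label{dim}
\dim\Sigma=|\kappa|+|\gamma|+t^2=rt-e .
\end{equation}
On $\Sigma$ we have the bundles $R_j=Z_j/C_j$ of rank $u$, for $j=1,2$, and the bundle $R_0=(C_1\oplus C_2)/U$ of rank $t$. Up to trivial bundles,
\begin{equation}\label{K}
-U=R_0+R_1+R_2 .
\end{equation}

For $1\le i\le l$ let $\dim V_i=2k$ and $k_i=k$. Let $\dim V_0=84gk$ and $k_0=0$. Then $X=\Gr(k,\CM^{2k})^l$ has dimension $12gk^2$, the bundle $Q$ has rank $r$, and
\[
\dim V+\dim Z=108gk+192gk=300gk .
\]
Let $\FC$ be the complex attached to these data.

To define $\FC_0$ we need an auxiliary complex. Keep $Z$ and $\Sigma$, but replace $V$ by the single space $\CM^r$, with $k_0=0$. Let $\GC$ be the attached complex on $\Mat':=\Hom(\CM^r,Z)$. It is the shifted direct image of the constant sheaf on the total space $Y'$ of $\Hom(\CM^r,U)$ over $\Sigma$, and it is $\GL_r$-equivariant. Let $i:\{0\}\to\Mat'$ be the inclusion.

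\begin{lem}\label{centred}
The complex $\GC$ has a $\GL_r$-equivariant direct summand $\PC\in D^{\le A}$ such that the highest non-zero cohomology of $i^*\PC$ is in degree $-e$.
\end{lem}

\begin{proof}
The fibre of $Y'$ over $0$ is the zero section $\Sigma$. By \eqref{dim},
\[
i^!\GC=R\Gamma(\Sigma,\Bbbk)[-e],\qquad i^*\GC=R\Gamma(\Sigma,\Bbbk)[2\dim\Sigma+e].
\]
The first complex lives in degrees $\ge e$ and the second in degrees $\le-e$. In the equivariant derived category of a point consider the composite
\begin{equation}\label{composite}
\Bbbk[-e]\longrightarrow i^!\GC\longrightarrow i^*\GC\longrightarrow\Bbbk[e]
\end{equation}
of the unit, the natural map, and integration over $\Sigma$. The middle map is multiplication by the equivariant Euler class of $\Hom(\CM^r,U)$. By (S1), (S2) and \eqref{K}, the composite is, up to sign,
\[
\int_\Sigma\ \sum_{\eta\subset(t^r)}s_\eta(R_1+\CM^r+R_2)\,s_{\eta^c}(R_0)\ \in H^{2e}_{\GL_r}(\pt).
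\]
By (S3) only terms with $\eta^c\subset(t^t)$ are non-zero. The fibres of $\Sigma\to\Sigma_1\times\Sigma_2$ have dimension $t^2$, so only $\eta^c=(t^t)$ survives integration along them. For this term $\eta=(t^u)$. Using (S2) and (S4) we are left with
\[
\int_{\Sigma_1\times\Sigma_2}\ \sum_{\mu\subset\lambda\subset(t^u)}s_\mu(R_1)\,s_{\lambda/\mu}(\CM^r)\,s_{\lambda^c}(R_2)=s_{\nu/\kappa}(\CM^r).
\]
This is the $g$-th power of the Schur polynomial of a square of side $3k$, in $r\ge3k$ variables. That polynomial has a coefficient equal to $1$, so its powers are non-zero over $\Bbbk$. Hence \eqref{composite} is non-zero.

Decompose $\GC$ by Lemma \ref{slice}, and note that $r+\dim Z\le300gk$. The middle map of \eqref{composite} respects direct sums. So there is a summand $\PC[j]$, with $\PC$ self-dual and in $D^{[-A,A]}$, for which the components $\Bbbk[-e]\to i^!\PC[j]$ and $i^*\PC[j]\to\Bbbk[e]$ are both non-zero. It follows that the lowest degree of $i^!\PC[j]$ is exactly $e$ and that the highest degree of $i^*\PC[j]$ is exactly $-e$. For $\PC$ itself these degrees are $e+j$ and $-e+j$. By self-duality their sum is zero, so $j=0$.
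\end{proof}

Let $T$ be the total space of $\Hom(Q,Z)$ over $X$, and let $q:T\to\Mat$ be the natural proper map. If $\mathrm{Fr}\to X$ is the frame bundle of $Q$, then
\[
T=\mathrm{Fr}\times^{\GL_r}\Mat',\qquad Y=\mathrm{Fr}\times^{\GL_r}Y'.
\]
A $\GL_r$-equivariant complex $\KC$ on $\Mat'$ therefore gives a complex $\widetilde\KC$ on $T$, which locally over $X$ is $\Bbbk[\dim X]\boxtimes\KC$. This construction is additive, and $\FC=q_*\widetilde\GC$ by base change. We define
\[
\FC_0:=q_*\widetilde\PC .
\]

\subsection{Proof of \eqref{stalk} and \eqref{far}}
The fibre $q^{-1}(0)$ is $X$, which is smooth, projective and simply connected. The restriction of $\widetilde\PC$ to it has constant cohomology sheaves, and the highest non-zero one is in degree $-e-\dim X$. So its hypercohomology is non-zero in degree $\dim X-e=3gk^2$. This proves \eqref{stalk}.

Choose a stratification of $\Mat'$ by $\GL_r$-stable connected strata, on each of which the rank is constant and the cohomology sheaves of $\PC$ are locally constant. A stratum $S$ gives a stratum $\widetilde S=\mathrm{Fr}\times^{\GL_r}S$ of $T$. On it $\widetilde\PC$ lives in degrees at most $A-\dim\widetilde S$. By \eqref{small} and d\'evissage, \eqref{far} follows once we show that
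\begin{equation}\label{semismall}
\dim(\widetilde S\times_\Mat\widetilde S)\le\dim\widetilde S
\end{equation}
for every stratum $S$ of rank $\rho\ge2k$.

The $\GL_r$-orbit of a map $\CM^r\to Z$ is determined by its image. So $S$ consists of all maps whose image lies in some subvariety $S^\circ\subset\Gr(\rho,Z)$, and
\[
\dim\widetilde S=lk^2+\dim S^\circ+\rho r .
\]
Fix $0\le b_1,\dots,b_l\le k$. The pairs of points $(K_i),(K_i')$ of $X$ with $\dim(K_i\cap K_i')=b_i$ form a variety of dimension $\sum_i(2k^2-b_i^2)$. A map $V\to Z$ which kills all $K_i+K'_i$ factors through a space of dimension $r-\sum_i(k-b_i)$. Hence the corresponding part of $\widetilde S\times_\Mat\widetilde S$ has dimension at most
\[
\sum_{i=1}^l(2k^2-b_i^2)+\dim S^\circ+\rho\Big(r-\sum_{i=1}^l(k-b_i)\Big)=\dim\widetilde S+\sum_{i=1}^l(k-b_i)(k+b_i-\rho).
\]
Since $\rho\ge2k$, the last sum is at most $0$. This proves \eqref{semismall}, and with it \eqref{far}.

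\subsection{Proof of \eqref{near}}
We now use the characteristic and the assumption \eqref{g}.

\begin{lem}\label{vanish}
Suppose that a skew shape $\lambda/\mu$ contains $g$ squares of side $k$, and that the contents of their main diagonals form an arithmetic progression with difference $96k$. Then $s_{\lambda/\mu}(Q)=0$ in $H^*(X,\Bbbk)$.
\end{lem}

\begin{proof}
We may assume that $|\lambda/\mu|\le\dim X=12gk^2$. Let $c_0$ be the content of the main diagonal of one of the squares. Let $\Gamma$ be the set of integers at distance less than $k$ from $c_0+96k\ZM$. The squares are disjoint, so at least $gk^2$ boxes of $\lambda/\mu$ have content in $\Gamma$.

Put $a_i=\lambda_i-i$ and $b_i=\mu_i-i$, where $i$ runs over the rows of $\lambda$. The Jacobi-Trudi formula reads
\[
s_{\lambda/\mu}=\sum_\sigma\operatorname{sgn}(\sigma)\prod_ih_{a_i-b_{\sigma(i)}},
\]
where we sum over the permutations $\sigma$ with $a_i\ge b_{\sigma(i)}$ for all $i$. We show that each term vanishes on $Q$.

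Fix $\sigma$ and consider the intervals $I_i=\{c\in\ZM\mid b_{\sigma(i)}<c\le a_i\}$. The number of them containing a given integer $c$ is $\#\{i\mid a_i\ge c\}-\#\{i\mid b_i\ge c\}$, which does not depend on $\sigma$. Taking $\sigma=\mathrm{id}$, we see that it is the number of boxes of $\lambda/\mu$ of content $c$. Hence
\[
\sum_i|I_i|\le12gk^2,\qquad\sum_i|I_i\cap\Gamma|\ge gk^2 .
\]
If $|I_i|\ge96k$ then
\[
|I_i\cap\Gamma|\le2k\Big\lceil\frac{|I_i|}{96k}\Big\rceil\le\frac{|I_i|}{24}.
\]
So these long intervals contribute at most $gk^2/2$ to the second sum, and the other intervals have total length at least $gk^2/2$. Our term $\prod_ih_{|I_i|}$ is therefore divisible by some $h_\alpha$, where all parts of $\alpha$ are less than $96k$ and
\[
|\alpha|\ge gk^2/2>(p-1)\cdot96k\cdot2k\cdot\lceil\log_p(192k^2)\rceil .
\]
The last inequality follows from \eqref{g}. By Lemma \ref{tables} with $a=96k$ and $b=2k$, every monomial which occurs in $h_\alpha$ modulo $p$ has an exponent at least $2k$.

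The ring $H^*(X,\Bbbk)$ embeds in the cohomology of the product of the full flag varieties of $V_1,\dots,V_l$. There each Chern root $x$ of $Q$ is either zero or the first Chern class of a tautological line bundle on the flag variety of $\CM^{2k}$. In both cases $x^{2k}=0$. Thus $h_\alpha(Q)=0$.
\end{proof}

For $0\le\rho<2k$ let $\square_\rho$ be the rectangle with $r-\rho$ rows and $t-\rho$ columns.

\begin{lem}\label{porteous}
For $0\le\rho<2k$ we have $s_{\square_\rho}(Q-U)=0$ in $H^*(X\times\Sigma,\Bbbk)$.
\end{lem}

\begin{proof}
By \eqref{K} and (S2),
\[
s_{\square_\rho}(Q-U)=\sum_{\mu\subset\lambda\subset\square_\rho}\ \sum_{\xi\subset\lambda^c}s_\mu(R_1)\,s_{\lambda/\mu}(Q)\,s_\xi(R_2)\,s_{\lambda^c/\xi}(R_0),
\]
where complements are taken in $\square_\rho$. By (S4), a term can be non-zero only if $\mu\subset\kappa$ and $\xi\subset\gamma$. By (S3) we also need $\lambda^c_{i+t}\le\xi_i$ for all $i$. For $1\le i\le u-\rho$ this gives
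\[
t-\rho-\lambda_{u-\rho+1-i}=\lambda^c_{i+t}\le\gamma_i=t-\nu_{u+1-i}.
\]
In other words $\lambda_j\ge\nu_{j+\rho}-\rho$ for $1\le j\le u-\rho$. So a box $(i,j)$ belongs to $\lambda$ whenever $(i+\rho,j+\rho)$ belongs to $\nu$.

The $g$ squares of $\nu/\kappa$ have side $3k$, while $\rho<2k$ and $\mu\subset\kappa$. Therefore $\lambda/\mu$ contains the upper left $k\times k$ corner of each of them. By Lemma \ref{vanish}, $s_{\lambda/\mu}(Q)=0$.
\end{proof}

Suppose now that $\SC$ is a non-zero summand of $\FC$ which vanishes on $\Mat_{\ge2k}$. Let $\rho<2k$ be maximal such that $\SC$ is non-zero on $\Mat_\rho$. Restrict everything to the open set $\Mat_{\ge\rho}$, and let $i_\rho$ be the closed embedding of $\Mat_\rho$ in it. There $\SC$ is supported on $\Mat_\rho$, so $i_\rho^!\SC\to i_\rho^*\SC$ is an isomorphism of non-zero complexes. Hence the natural map
\begin{equation}\label{natural}
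i_\rho^!\FC\longrightarrow i_\rho^*\FC
\end{equation}
is non-zero.

On the other hand, $Y_\rho:=\pi^{-1}(\Mat_\rho)$ is the locus of maps $\phi$ of rank $\rho$ in the vector bundle $\Hom(Q,U)$. It is a closed submanifold of $\pi^{-1}(\Mat_{\ge\rho})$, with normal bundle $\Hom(\ker\phi,\operatorname{coker}\phi)$ of rank $d=(r-\rho)(t-\rho)$. By proper base change, \eqref{natural} is a shift of the direct image of the morphism $\Bbbk_{Y_\rho}[-2d]\to\Bbbk_{Y_\rho}$ given by the Euler class of this normal bundle. In $K$-theory we have $\ker\phi-\operatorname{coker}\phi=Q-U$. So, by (S1), this Euler class is the pullback of $\pm s_{\square_\rho}(Q-U)$, which is zero by Lemma \ref{porteous}. This contradiction proves \eqref{near}.

\subsection{Proof of Theorem \ref{main} and Corollary \ref{defect}}
By Lemma \ref{strategy} we now know that $A_p(300gk)\ge gk^2$ whenever \eqref{g} holds. Let $n\ge10^7p$ and put
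\[
g=384\,p\,\lceil2\log_pn\rceil\le1152\,p\log_pn,\qquad k=\Big\lfloor\frac n{300g}\Big\rfloor .
\]
Write $n=xp$. Since $x\ge10^7$ we have
\[
300g\le345600\,p\,(1+\log_2x)\le xp=n .
\]
Thus $k\ge1$, and so $k\ge n/(600g)$. As $192k^2\le n^2$, condition \eqref{g} holds. Therefore
\[
A_p(n)\ge A_p(300gk)\ge gk^2\ge\frac{n^2}{360000\,g}\ge10^{-9}\,\frac{n^2}{p\log_pn}.
\]
The upper bound was shown in \S\ref{amp}. This proves Theorem \ref{main}.

For the corollary take $p=2$ and $w\in S_n$ with $a(w)=A_2(n)$. By a theorem of McNamara \cite[\S5]{McN}, $\EC_w$ is a direct summand of $f_*\Bbbk[\ell(w)]$ for every resolution $f$ of the Schubert variety of $w$. By \eqref{small}, the defect of semi-smallness of $f$ is then at least $a(w)$. Corollary \ref{defect} now follows from Theorem \ref{main}. \qed

\end{document}
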